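\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Point distributions in rectifiable spaces]{A short proof of Skriganov's bounds for point distributions in rectifiable metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\def\dd{\mathrm{d}}
\def\Ee{\mathbb{E}}
\def\DDD{\mathcal{D}}
\def\EEE{\mathcal{E}}
\def\MMM{\mathcal{M}}
\def\OOO{\mathcal{O}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Skriganov's bounds for sums of distances and for quadratic ball discrepancies in $d$-rectifiable compact metric spaces (Theorem~\ref{thm1.1}). The constant $d2^{d-1}$ in these bounds is replaced by $1+3\sqrt{d-1}$.

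The required equal-measure partition is obtained in one step, by cutting the cube at the quantiles of one explicit function (Theorem~\ref{thm3.1}). The proof uses no induction and no invariance principle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $(\MMM,\theta)$ is a compact metric space and $\mu$ is a Borel probability measure on it. Given a metric $\rho$ on $\MMM$ and a set $\DDD_N\subset\MMM$ of $N$ points, write
\[
\rho[\DDD_N]=\sum_{x_1,x_2\in\DDD_N}\rho(x_1,x_2),
\qquad
\langle\rho\rangle=\iint_{\MMM\times\MMM}\rho\,\dd\mu\,\dd\mu .
\]
Let $T=\theta(\MMM\times\MMM)$ be the compact set of all distances, and let
\[
B_r(y)=\{x\in\MMM:\theta(x,y)\le r\},\qquad r\in T,\ y\in\MMM .
\]
A non-negative Borel measure $\xi$ on $T$ determines the \textit{quadratic discrepancy}
\[
\lambda[\xi,\DDD_N]=\int_{\MMM}\int_T\big(\#(B_r(y)\cap\DDD_N)-N\mu(B_r(y))\big)^2\,\dd\xi(r)\,\dd\mu(y).
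\]
The quantities to be estimated are
\[
\rho_N=\sup_{\DDD_N}\rho[\DDD_N],
\qquad
\lambda_N(\xi)=\inf_{\DDD_N}\lambda[\xi,\DDD_N].
\]

The following class of spaces was introduced in \cite{Sk}. The cube $I^d=[0,1]^d$ always carries the Euclidean metric.

\begin{definition}\label{def1.1}
The space $\MMM$ is \textit{$d$-rectifiable} if there are an absolutely continuous measure $\nu$ on $I^d$, a measurable set $\OOO\subset I^d$ and an injective Lipschitz map $f:\OOO\to\MMM$ such that $\mu(\EEE)=\nu(f^{-1}(\EEE))$ for all measurable $\EEE\subset\MMM$.
\end{definition}

We replace $\nu$ by its restriction to $\OOO$, so that $\nu(I^d)=\nu(\OOO)=1$, and denote the Lipschitz constant of $f$ by $\Lip(f)$. Our aim is the following result.

\begin{theorem}\label{thm1.1}
Let $\MMM$ be $d$-rectifiable, let $N\ge1$, and put $C_d=1+3\sqrt{d-1}$.
\begin{itemize}
\item[(i)] For every metric $\rho$ on $\MMM$ with $\rho\le c_0\theta$,
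\begin{equation}
\rho_N\ge\langle\rho\rangle N^2-C_d\Lip(f)c_0N^{1-1/d}.
\label{eq1.1}
\end{equation}
\item[(ii)] For every measure $\xi$ on $T$ with
\begin{equation}
\xi([a,b))\le c_0(\xi)(b-a)\quad\text{for all }a\le b\text{ in }T,
\label{eq1.2}
\end{equation}
we have
\begin{equation}
\lambda_N(\xi)\le\tfrac14C_d\Lip(f)c_0(\xi)N^{1-1/d}.
\label{eq1.3}
\end{equation}
\end{itemize}
The bound \eqref{eq1.3} also holds for open balls if \eqref{eq1.2} is assumed with $(a,b]$ in place of $[a,b)$. For a measure $\xi$ without atoms this is the same assumption.
\end{theorem}

Skriganov \cite[Theorem~1.1]{Sk} states \eqref{eq1.1} and \eqref{eq1.3} with $d2^{d-1}$ in place of $C_d$. Since
\[
C_d\le 3d-2\le d2^{d-1},\qquad d=1,2,\ldots,
\]
his bounds follow. This includes the constant $d2^{d-3}$ stated there for the discrepancy, for which the argument in \cite{Sk} gives $d2^{d-2}$. Balls are defined as open in \cite{Sk}, but the computations there use closed balls; see \cite[(2.7)]{Sk}. The distinction matters only when $\xi$ has atoms, and then \eqref{eq1.2} is not sufficient for open balls (Remark~\ref{rmk2.1}).

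Bounds of this type originate in the work of Alexander \cite{Al} and Stolarsky \cite{St} on spheres, and Beck \cite{Be} showed that for the chordal metric on a sphere the order $N^{1-1/d}$ is exact. The proof in \cite{Sk} has two parts. First, a point is chosen at random in each cell of an equal-measure partition, and the discrepancy is converted into a sum of distances by means of symmetric difference metrics and a probabilistic invariance principle. Second, the partition is built from a tree of nested boxes, by induction over the $d$ coordinates.

We keep the random choice of points, and with it the averaging argument of \cite{Al,St,Sk} for sums of distances. For the discrepancy we use instead the standard variance formula of stratified sampling; compare \cite{BC,BCCGT}. The main change is in the partition. We divide the cube into thin columns, run through them alternately upwards and downwards, and cut whenever a mass $1/N$ has been collected. The columns may be taken in any order, because the cells that meet two or more columns are too few to matter.

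This construction combines two known ideas. The passage through parallel strips is the classical device for finding short paths through points of a cube; see Few \cite{Fe}. Cutting a linear ordering of the cube into parts of equal mass is used in sampling along the Hilbert curve \cite{HO,GCW,LWDL}. That method also gives cells of the right size, but it requires the recursive construction of the curve, its H\"older estimate and a measurable right inverse. Here these are replaced by the single formula \eqref{eq4.2}.

Another close result is the iterated pigeonhole decomposition of Chevallier \cite{Ch}. It gives the right order for $d\ge2$, but loses a logarithm for $d=1$, and its constant for $d=2$ is too large to yield the bounds of \cite{Sk}. The partitions of Gigante and Leopardi \cite{GL} and Voinov \cite{Vo} control every diameter, but they need connectedness and Ahlfors regularity, which are not assumed here. None of these results is used below.

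In Section~\ref{sec2} we bound $\rho_N$ and $\lambda_N(\xi)$ in terms of a partition of the cube (Lemma~\ref{lem2.1}). In Section~\ref{sec3} we state the partition theorem (Theorem~\ref{thm3.1}) and deduce Theorem~\ref{thm1.1}. The partition is constructed in Section~\ref{sec4}.

\section{Equal-measure partitions and random distributions}\label{sec2}

By an \textit{equal-measure partition} we mean a family of disjoint Borel sets $P_1,\ldots,P_N\subset I^d$ with $\nu(P_i)=1/N$. Such sets cover the cube up to a $\nu$-null set.

\begin{lemma}\label{lem2.1}
Let $P_1,\ldots,P_N$ be an equal-measure partition, and put $S=\sum_i\diam P_i$. Under the respective assumptions of Theorem~\ref{thm1.1},
\[
\rho_N\ge\langle\rho\rangle N^2-c_0\Lip(f)S,
\qquad
\lambda_N(\xi)\le\tfrac14c_0(\xi)\Lip(f)S.
\]
\end{lemma}

\begin{proof}
The sets $V_i=f(P_i\cap\OOO)$ are disjoint, and $\sum_i\diam V_i\le\Lip(f)S$, where diameters in $\MMM$ refer to $\theta$. Choose independent random points $Z_i\in P_i\cap\OOO$ with laws $N\nu|_{P_i}$, and let $\mu_i$ be the law of $x_i=f(Z_i)\in V_i$. Then $X_N=\{x_1,\ldots,x_N\}$ has exactly $N$ points, and $\sum_i\mu_i=N\mu$ by Definition~\ref{def1.1}.

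(i) We have
\[
\langle\rho\rangle N^2=\sum_{i,j}\iint\rho\,\dd\mu_i\,\dd\mu_j
\le\Ee\,\rho[X_N]+c_0\sum_i\diam V_i,
\]
because the terms with $i\ne j$ add up to $\Ee\,\rho[X_N]$, and the term with $i=j$ is at most $c_0\diam V_i$. As $\Ee\,\rho[X_N]\le\rho_N$, the first bound follows.

(ii) Fix $y$ and put $p_i(r)=\mu_i(B_r(y))$. The number of points of $X_N$ in $B_r(y)$ is a sum of independent indicators with means $p_i(r)$, and $\sum_ip_i(r)=N\mu(B_r(y))$. Hence
\begin{equation}
\Ee\big(\#(B_r(y)\cap X_N)-N\mu(B_r(y))\big)^2=\sum_ip_i(r)(1-p_i(r)).
\label{eq2.1}
\end{equation}
Let $a_i$ and $b_i$ be the infimum and supremum of $\theta(x,y)$ over $x\in V_i$. They belong to the closed set $T$, and $b_i-a_i\le\diam V_i$ by the triangle inequality. The $i$th term in \eqref{eq2.1} is at most $\frac14$, and it vanishes unless $r\in[a_i,b_i)$, or $r\in(a_i,b_i]$ in the case of open balls. Its integral with respect to $\xi$ is therefore at most $\frac14c_0(\xi)\diam V_i$. Summing over $i$ and integrating over $y$, we get
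\[
\lambda_N(\xi)\le\Ee\,\lambda[\xi,X_N]\le\tfrac14c_0(\xi)\sum_i\diam V_i .
\]
Tonelli's theorem applies here because $\xi$ is finite off the radius $\max T$ (off the radius $0$ for open balls), and at that radius the integrand vanishes.
\end{proof}

\begin{remark}\label{rmk2.1}
Open balls cannot be combined with \eqref{eq1.2} for every $\xi$. Take $\MMM=[0,1]$ with Lebesgue measure and $\theta(x,y)=\min\{|x-y|,\frac12\}$, and let $\xi$ be the unit mass at $\frac12$. Then \eqref{eq1.2} holds with arbitrarily small $c_0(\xi)>0$. However, the open ball of radius $\frac12$ about $y$ has measure $1-|y-\frac12|$, so that $\lambda_1(\xi)\ge\int_0^1(y-\frac12)^2\,\dd y=\frac1{12}$.
\end{remark}

\section{Partitions with a small sum of diameters}\label{sec3}

It remains to make $S$ small. This is done by the next theorem, whose proof occupies Section~\ref{sec4}.

\begin{theorem}\label{thm3.1}
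For every absolutely continuous probability measure $\nu$ on $I^d$ and every $N\ge1$, there is an equal-measure partition $P_1,\ldots,P_N$ with
\[
\sum_{i=1}^N\diam P_i\le C_dN^{1-1/d}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm1.1}]
Apply Lemma~\ref{lem2.1} to this partition.
\end{proof}

\begin{remark}\label{rmk3.1}
The order $\sqrt d$ of the constant in \eqref{eq1.1} is best possible. For $\MMM=I^d$ with Lebesgue measure and $\rho=\theta$ Euclidean, we have $\rho_1=0$, while $\langle\rho\rangle\ge\sqrt d/3$ by comparison with the $\ell_1$-metric.
\end{remark}

\section{Construction of the partition}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm3.1}]
Put $k=\lfloor N^{1/d}\rfloor$ and $K=k^{d-1}$. Since $k\le N^{1/d}<2k$,
\begin{equation}
K\le N^{1-1/d},\qquad N/k\le2N^{1-1/d}.
\label{eq4.1}
\end{equation}
Write a point of the cube as $(W,h)$, with \textit{base point} $W\in I^{d-1}$ and \textit{height} $h\in[0,1]$. Divide $I^{d-1}$ into cubes $Q_0,\ldots,Q_{K-1}$ of side $1/k$, numbered in any order, and assign each common boundary point to the cube with the least number. (If $d=1$, then $K=1$ and $Q_0$ is a point.) For $W\in Q_j$ define
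\begin{equation}
t(W,h)=
\begin{cases}
j+h, & j\text{ even},\\
j+1-h, & j\text{ odd}.
\end{cases}
\label{eq4.2}
\end{equation}
Thus $t$ maps the column over $Q_j$ into $[j,j+1]$, and
\begin{equation}
h=\dist(t(W,h),2\mathbb{Z}).
\label{eq4.3}
\end{equation}

By \eqref{eq4.3}, each level set of $t$ lies in a hyperplane, so it is $\nu$-null. The function $s\mapsto\nu\{t\le s\}$ is therefore continuous, and we can choose $0=t_0<t_1<\dots<t_N=K$ with $\nu\{t\le t_i\}=i/N$. The sets
\[
P_i=\{t_{i-1}<t<t_i\},\qquad 1\le i\le N,
\]
form an equal-measure partition.

Again by \eqref{eq4.3}, the heights of two points of $P_i$ differ by at most $t_i-t_{i-1}$, and these numbers add up to $K$. If the interval $(t_{i-1},t_i)$ contains no integer, then $P_i$ lies in one column, so its base points are within $\sqrt{d-1}/k$ of each other. At most $K-1$ of the intervals contain an integer, and for these we use the trivial bound $\sqrt{d-1}$ for the base points. Adding up and using \eqref{eq4.1}, we find
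\[
\sum_{i=1}^N\diam P_i\le K+\sqrt{d-1}\,\Big(\frac Nk+K-1\Big)\le\big(1+3\sqrt{d-1}\big)N^{1-1/d}.
\qedhere
\]
\end{proof}

\end{document}
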